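# $n$-point correlators of twist-2 operators in $SU(N)$ Yang-Mills theory to the next-to-leading perturbative order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the order-$g^2$ correction to all connected $n$-point correlators of the local twist-2 operators with maximal spin along a light-like direction in $SU(N)$ Yang-Mills theory. The result holds for any spins, any mixture of balanced and unbalanced operators, any distinct points and finite $N$. It is a generating functional whose kernels are rational functions, logarithms and dilogarithms, with no space-time integral left. It reproduces the one-loop anomalous dimensions and the known correction to the stress-tensor 2-point correlator. Correlators that violate helicity first appear at this order. We evaluate the simplest one and show that it departs from the conformal form by a term proportional to the first coefficient of the beta function.

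## 1 Introduction and physics motivations

In this paper we determine, through order $g^2$, every connected correlator of the local twist-2 operators with maximal spin along a fixed light-like direction in $SU(N)$ Yang-Mills (YM) theory.

The lowest order is known. Kazakov and Sobko [1] computed the 2- and 3-point correlators. Bochicchio, Papinutto and Scardino [2] obtained all the $n$-point correlators in the balanced and unbalanced sectors, with generating functionals that are logarithms of determinants. They later included the mixed sector and the leading renormalization-group (RG) improvement [3]. Their recent work [4] starts from the same Gaussian functional.

Beyond the lowest order, the results known to us concern a few points or other operators. They include the stress-tensor 2-point correlator [5, 6] and four quark currents in QCD [7]. In $\mathcal N=4$ SUSY YM theory they include twist-2 structure constants [8, 9, 10] and $n$-point correlators of protected scalars [11]. We know of no computation of the gluonic correlators for general $n$ and spin.

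There are three reasons to go one order further.

Firstly, the lowest order is a free-field computation. The order $g^2$ is the first that tests the gluon interaction.

Secondly, the first correction to the asymptotics in [3] requires the nonlogarithmic terms of order $g^2$, which the anomalous dimensions do not determine.

Thirdly, correlators with different numbers of $\mathbb S$ and $\bar{\mathbb S}$ operators vanish to the lowest order, so that their RG improvement cannot start from [2, 3].

We borrow three tools: light-ray operators [12], the reduction of gluon exchange between scalars to box and triangle integrals [13], and the rationality of the field strength emitted by a propagator, which underlies the Lagrangian insertion method [7, 14]. We rederive the last two in the form that we need. We do not treat contact terms or the nonlocal extended basis of [2].

## 2 Main results

### 2.1 Twist-2 operators and their sources

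We work in Euclidean space-time. Let $\ell$ be the complex null vector such that $\ell\cdot\partial$ is the derivative $\partial_z$ of [2], and set $v_+=\ell\cdot v$.

A *leg* $k$ consists of a base point $x_k$, a parameter $t_k$ and a transverse polarization $e_k$. We write

$$y_k=x_k+t_k\ell,\quad y_{kl}=y_k-y_l,\quad r_{kl}=y_{kl}^2,\quad \omega_k=\partial/\partial t_k,\quad e_{kl}=e_k\cdot e_l .$$

The light-ray field is

$$\Phi^a(k)=2\pi\,[x_k,y_k]^{ab}\,\ell^\mu e_k^\nu F^b_{\mu\nu}(y_k), \tag{2.1}$$

with $[x,y]$ the adjoint Wilson line. It is understood as a power series in $t_k$, whose coefficients are covariant derivatives of the field strength at $x_k$.

Let $\Phi_R,\Phi_L$ have polarizations $e_R=(1,i)/\sqrt2$ and $e_L=\bar e_R$. The balanced Euclidean operators of [2] are

$$\frac{(-1)^{s+1}}{8\pi^2}(\omega+\omega')^{s-2}\,C^{5/2}_{s-2}\Big(\frac{\omega'-\omega}{\omega'+\omega}\Big)\,\Phi^a_L(x,t)\,\Phi^a_R(x,t')\Big|_{t=t'=0}. \tag{2.2}$$

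This is $\mathbb O_s$ for even $s$ and $\tilde{\mathbb O}_s$ for odd $s$. The unbalanced operators $\mathbb S_s$ and $\bar{\mathbb S}_s$ have even $s$, polarizations $LL$ and $RR$ respectively, and an extra factor $1/\sqrt2$.

Any sum of such operators is $\frac12J^{kl}\Phi^a(k)\Phi^a(l)$, where the symmetric source $J$ is supported on $x_k=x_l$. Repeated upper and lower leg labels are summed and integrated. We define

$$\mathcal W[J]=\log\big\langle e^{\frac12J^{kl}\Phi^a(k)\Phi^a(l)}\big\rangle,\qquad \mathcal K=J+JDJ+JDJDJ+\dots, \tag{2.3}$$

with $D$ the free propagator given below. Thus $\mathcal K$ is an open chain of operators.

We subtract minimally on the bilinears with open transverse indices, and we set

$$a=\frac{g^2N}{16\pi^2},\qquad \lambda^2=\frac{4e^{-2\gamma_E}}{\mu^2}.$$

### 2.2 Generating functional to order $g^2$

**Theorem.** For $n\ge2$ operators at distinct points, the renormalized connected correlators are generated by

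$$\boxed{\begin{aligned}\frac{\mathcal W[J]}{N^2-1}={}&-\tfrac12\log\operatorname{Det}(1-DJ)\\&+a\Big[\tfrac12\Sigma_{12}\mathcal K^{21}-\tfrac14E_{12|34}\mathcal K^{23}\mathcal K^{41}+\tfrac1{12}V_{123}V_{456}\mathcal K^{14}\mathcal K^{25}\mathcal K^{36}\Big]+O(a^2)\end{aligned}} \tag{2.4}$$

with the kernels and the light-like rule stated below.

The first line is the result of [2, 3]. The 2- and 3-leg kernels are

$$D_{12}=e_{12}\,\omega_1\omega_2\frac1{r_{12}},\qquad \Sigma_{12}=e_{12}\,\omega_1\omega_2\,\frac{\frac{11}3\log\frac{r_{12}}{\lambda^2}+\frac{67}9-\chi_{12}(1)+\chi_{12}(2)}{r_{12}}, \tag{2.5}$$

$$V_{123}=4\sum_{\rm cyclic}e_{12}\,\omega_1\omega_2\frac{\langle123\rangle_{e_3}}{r_{12}r_{23}r_{31}},\qquad \langle klm\rangle_e=y_{km+}\,e\cdot y_{lm}-y_{lm+}\,e\cdot y_{km}. \tag{2.6}$$

The 4-leg kernel is

$$\begin{aligned}E_{12|34}={}&\omega_1\omega_2\omega_3\omega_4\Big[e_{12}e_{34}\frac{(1-v)\phi+\chi_{12}(3)-\chi_{12}(4)+\chi_{34}(1)-\chi_{34}(2)}{r_{12}r_{34}}+(e_{14}e_{23}-e_{13}e_{24})\frac{\phi}{r_{13}r_{24}}\Big]\\&+2e_{34}\,\omega_3\omega_4\big[h(e_1,e_2)+h(e_2,e_1)-(\omega_1-\omega_2)\tilde h(e_1,e_2)\big]\\&+2e_{12}\,\omega_1\omega_2\big[h(e_3,e_4)+h(e_4,e_3)-(\omega_3-\omega_4)\tilde h(e_3,e_4)\big]\\&+4\big[e_{13}\omega_1\omega_3h(e_2,e_4)+e_{14}\omega_1\omega_4h(e_2,e_3)+e_{23}\omega_2\omega_3h(e_1,e_4)+e_{24}\omega_2\omega_4h(e_1,e_3)\big].\end{aligned} \tag{2.7}$$

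Here $\phi$ is the box function [15]:

$$\phi(u,v)=\frac{2\mathrm{Li}_2(z)-2\mathrm{Li}_2(\bar z)+\log(z\bar z)\log\frac{1-z}{1-\bar z}}{z-\bar z},\quad u=z\bar z=\frac{r_{12}r_{34}}{r_{13}r_{24}},\quad v=(1-z)(1-\bar z)=\frac{r_{14}r_{23}}{r_{13}r_{24}}. \tag{2.8}$$

With $\Psi=\partial_u\phi/(r_{13}r_{24})^2$, the spin functions are

$$\begin{aligned}h(e,e')&=\Big[-2\,e\cdot e'\,y_{12+}y_{34+}+4\sum_{k=3,4}\sum_{l=1,2}\langle12k\rangle_e\langle34l\rangle_{e'}\frac{\partial}{\partial r_{kl}}\Big]\Psi,\\ \tilde h(e,e')&=2\,(y_{12}\wedge y_{23}\wedge y_{34})(\ell,e,e')\,\Psi .\end{aligned} \tag{2.9}$$

A wedge product evaluated on vectors denotes the determinant of the scalar products.

Finally, let $\rho_l(y)=(y-y_l)^2/r_{12}$ and $R_l=\rho_l(y_k)/\rho_l(x_k)$ for $l=1,2$. The Wilson lines contribute the integral along the ray of leg $k$:

$$\begin{aligned}\chi_{12}(k)&=\int_{x_k}^{y_k}\big(\log\rho_1\,d\log\rho_2-\log\rho_2\,d\log\rho_1\big)\\&=\log\rho_1(x_k)\log R_2-\log\rho_2(x_k)\log R_1-\log R_1\log R_2\\&\quad+2\big[\mathrm{Li}_2(1-R_1/R_2)-\mathrm{Li}_2(1-R_1)-\mathrm{Li}_2(1-1/R_2)\big].\end{aligned} \tag{2.10}$$

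**Light-like rule.** In $v$ and $\rho_l$, the squared distance between two points on the ray of the same operator is replaced by $\lambda^2$. If legs 2, 3 or legs 4, 1 of $E$ belong to the same operator, we also replace $1-v$ by 1 and $\phi$ by

$$\phi_0=\frac{\log u\log v+2\,\mathrm{Li}_2(1-u)}{1-u}. \tag{2.11}$$

In that case the term of (2.9) that differentiates the vanishing distance has a vanishing coefficient, and it is omitted.

### 2.3 Consequences

Every correlator follows from (2.4) by finitely many $t$-derivatives at $t=0$. Its order-$a$ term is a combination, with rational coefficients, of 1, logarithms, and the box functions of four distinct operators. Indeed, (5.2) reduces the derivatives of $\phi$, while $\phi_0$ and $\chi$ are expanded about $u=1$ and $R_l=1$.

The usual $\overline{\rm MS}$ scheme for $\mathbb O_s$ takes the transverse trace in $d-2$ dimensions before subtracting. It differs from ours by

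$$\mathbb O_s^{\overline{\rm MS}}=(1-2a\,\nu_s)\,\mathbb O_s,\qquad \nu_s=\frac2{s(s-1)}+\frac2{(s+1)(s+2)}. \tag{2.12}$$

Each term of each kernel contains a factor $e_{kl}$, which pairs opposite helicities. Hence a correlator vanishes through order $g^2$ if the numbers of $\mathbb S$ and $\bar{\mathbb S}$ differ by two or more.

If they differ by one, (2.4) gives its order-$g^2$ term. To display the simplest case, set

$$\xi=\frac{x_{BC+}}{x_{BC}^2},\quad \eta=\frac{x_{CA+}}{x_{CA}^2},\quad \zeta=\frac{x_{AB+}}{x_{AB}^2},\quad \Delta=\langle ABC\rangle_{e_L},\quad \mathcal R=x_{AB}^2x_{BC}^2x_{CA}^2 .$$

Then

$$\langle\mathbb S_2(x_A)\mathbb O_2(x_B)\mathbb O_2(x_C)\rangle=-\frac{32\sqrt2\,a\,(N^2-1)}{(4\pi^2)^3}\frac{\Delta^2}{\mathcal R^2}\,\mathcal P,\qquad \mathcal P=-6\xi^2(\eta^2+\zeta^2)+4\xi^2\eta\zeta-4\eta^2\zeta^2 . \tag{2.13}$$

The operator $\mathbb O_2$ is proportional to $T_{++}$. We show in section 9 that no conformal theory has the correlator (2.13) for its stress tensor.

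## 3 Plan of the paper

Sections 4–7 prove the theorem. Section 4 reduces the Green functions of $\Phi$ to three scalar integrals, section 5 evaluates them, section 6 takes the light-like limit, and section 7 assembles (2.4). Section 8 derives (2.12) and compares with known results. Section 9 derives (2.13). The appendices contain the conformal structure used there and a further check.

## 4 Green functions of the light-ray fields

We use the Feynman gauge in $d=4-2\epsilon$ dimensions, with $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+g[A_\mu,A_\nu]$ and $[A,B]^a=f^{abc}A^bB^c$. In sections 4–6 we omit the factor $2\pi$ in (2.1).

Let $G$ be the scalar propagator, $G_{kl}=G(y_{kl})$ and $G_k=G(y_k-x)$. Define

$$Y_{123}=\int d^dx\,G_1G_2G_3,\qquad X=\int d^dx\,G_1G_2G_3G_4,\qquad H=\int d^dx\,Y(y_1,y_2,x)\,G_3G_4 . \tag{4.1}$$

We write $p_k=\partial/\partial y_k$. On each integral, $\sum_kp_k=0$.

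### 4.1 Expansion of the light-ray field

With $\Theta=\int_0^tdt'A_+(x+t'\ell)$, eq. (2.1) gives

$$\Phi=\partial_+A_e-\partial_eA_++g\,\omega[\Theta,A_e]+(\text{terms with at least two }A_+). \tag{4.2}$$

The field $A_+$ has zero contraction with both $A_+$ and $A_e$, so it must end on an interaction vertex. Contributions of order $g^2$ that come entirely from the operators have no vertex, and therefore vanish.

The omitted term of order $g$ sends two $A_+$ into one cubic vertex. That vertex vanishes, because its third polarization is also orthogonal to $\ell$. Hence only the displayed terms of (4.2) contribute.

The linear term carries the polarization $\varepsilon_k=\omega_ke_k-(e_k\cdot p_k)\ell$. With $P_{kl}=\omega_kp_l-\omega_lp_k$, it obeys

$$\ell\cdot\varepsilon_k=p_k\cdot\varepsilon_k=0,\qquad \varepsilon_k\cdot\varepsilon_l=e_{kl}\omega_k\omega_l,\qquad \varepsilon_k\cdot p_l=e_k\cdot P_{kl}.$$

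The cubic vertex with two such legs is $-gf^{a_1a_2c}j_{12}^\mu$, where

$$j_{12}=e_{12}\omega_1\omega_2(p_1-p_2)+2\sigma_{12},\qquad \sigma_{12}=(e_1\cdot P_{12})\varepsilon_2+(e_2\cdot P_{12})\varepsilon_1 . \tag{4.3}$$

Since $\ell\cdot\sigma_{12}=0$, contracting this vertex with the $\Theta$ of leg $k$ produces $e_{12}\omega_1\omega_2\,w_{12}(k)$, where

$$w_{12}(k)=\int_{x_k}^{y_k}\mathcal A_{12},\qquad \mathcal A_{12}(y)=(p_1-p_2)\,Y(y_1,y_2,y). \tag{4.4}$$

The same expression arises when the $A_e$ in $\omega[\Theta,A_e]$ also enters the vertex. In that case the outer $\omega$ supplies the factor $\omega_k$ of that leg.

### 4.2 Two, three and four legs

The standard one-loop gluon self-energy, ghosts included, is the scalar bubble times $g^2N\frac{3d-2}{2(d-1)}$. The connected Green functions are therefore

$$\langle\Phi^{a_1}\Phi^{a_2}\rangle=\delta^{a_1a_2}e_{12}\omega_1\omega_2\Big\{G_{12}+g^2N\Big[\frac{3d-2}{2(d-1)}Y_{112}-w_{12}(1)+w_{12}(2)\Big]\Big\}, \tag{4.5}$$

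$$\langle\Phi^{a_1}\Phi^{a_2}\Phi^{a_3}\rangle=-2gf^{a_1a_2a_3}\sum_{\rm cyclic}e_{12}\omega_1\omega_2\,(e_3\cdot P_{12})\,Y_{123}, \tag{4.6}$$

$$\langle\Phi^{a_1}\Phi^{a_2}\Phi^{a_3}\Phi^{a_4}\rangle=g^2f^{a_1a_2c}f^{a_3a_4c}\,\mathcal E_{12|34}+(\text{two other channels}),$$

$$\begin{aligned}\mathcal E_{12|34}=j_{12}\cdot j_{34}\,H+\omega_1\omega_2\omega_3\omega_4\Big\{&(e_{14}e_{23}-e_{13}e_{24})X\\&+e_{12}e_{34}\big[G_{34}\big(w_{12}(3)-w_{12}(4)\big)+G_{12}\big(w_{34}(1)-w_{34}(2)\big)\big]\Big\}.\end{aligned} \tag{4.7}$$

The three terms of (4.7) come from gluon exchange, the quartic vertex and the order-$g$ term of (4.2).

To expand $j_{12}\cdot j_{34}$, let $P'$ be the vector $P$ built from $p_1-p_2$ and $p_3-p_4$. Then $\sum_kp_k=0$ gives

$$P_{13}-P_{14}=P_{34}+\tfrac12P',\qquad P_{23}-P_{24}=P_{34}-\tfrac12P'.$$

Row reduction of a $3\times3$ determinant gives

$$(e_1\cdot P_{12})(e_2\cdot P')-(e_2\cdot P_{12})(e_1\cdot P')=2(\omega_1-\omega_2)(p_1\wedge p_2\wedge p_3)(\ell,e_1,e_2).$$

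We define

$$F=(p_1-p_2)\cdot(p_3-p_4)H,\quad h_d(e,e')=(e\cdot P_{12})(e'\cdot P_{34})H,\quad \tilde h_d(e,e')=(p_1\wedge p_2\wedge p_3)(\ell,e,e')H. \tag{4.8}$$

It follows that

$$\sigma_{12}\cdot(p_3-p_4)H=h_d(e_1,e_2)+h_d(e_2,e_1)-(\omega_1-\omega_2)\tilde h_d(e_1,e_2).$$

The same holds with $(12)\leftrightarrow(34)$, since $p_3\wedge p_4\wedge p_1=p_1\wedge p_2\wedge p_3$. The product $\sigma_{12}\cdot\sigma_{34}$ follows directly from (4.3).

Thus $j_{12}\cdot j_{34}H$ equals $e_{12}e_{34}\omega_1\omega_2\omega_3\omega_4F$ plus the last three lines of (2.7), with $h_d,\tilde h_d$ in place of $h,\tilde h$.

## 5 The integrals in four dimensions

For generic points and $d=4$, we have [15]

$$Y(y_1,y_2,y)=\frac{G_{12}}{16\pi^2}\phi(\rho_1,\rho_2),\qquad X=\mathcal N\frac{\phi(u,v)}{r_{13}r_{24}},\qquad \mathcal N=\frac1{16\pi^2(4\pi^2)^2}. \tag{5.1}$$

Eq. (2.8) gives $\partial_z[(z-\bar z)\phi]=-\log v/z-\log u/(1-z)$. Combining this with its conjugate, we find

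$$\phi+(u+v-1)\partial_u\phi+2v\,\partial_v\phi=-\frac{\log v}u, \tag{5.2}$$

and the same equation with $u\leftrightarrow v$.

### 5.1 Wilson lines and the three-leg function

We regard $\mathcal A_{12}$ as a one-form in $y$. Differentiating (5.1), with $\phi_l=\partial\phi/\partial\rho_l$,

$$\mathcal A_{12}=\frac{G_{12}}{16\pi^2}\big[-\phi_1d\rho_1+\phi_2d\rho_2+2(\phi+\rho_1\phi_1+\rho_2\phi_2)\,d(\rho_1-\rho_2)\big].$$

By (5.2), this becomes

$$\mathcal A_{12}=\frac{G_{12}}{16\pi^2}\big(\log\rho_1\,d\log\rho_2-\log\rho_2\,d\log\rho_1\big)+d\Lambda_{12},\qquad \Lambda_{12}=(\rho_1-\rho_2)Y. \tag{5.3}$$

Along a light ray, $\rho_1$ and $\rho_2$ are linear in the parameter. The integral

$$I=\int_0^1\log[1+(R_1-1)t]\;d\log[1+(R_2-1)t]$$

vanishes at $R_1=1$, and it obeys

$$\frac{\partial I}{\partial R_1}=\frac{\log R_1}{R_1-1}+\frac{\log(R_1/R_2)}{R_2-R_1}.$$

Hence $I$ is the square bracket in (2.10). The second equality of (2.10) follows by an integration by parts.

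Since $d\mathcal A_{12}=2p_1\wedge p_2\,Y$, eq. (5.3) also gives

$$p_1\wedge p_2\,Y(y_1,y_2,x)=\frac{(y_1-x)\wedge(y_2-x)}{r_{12}}\,G_1G_2 . \tag{5.4}$$

This evaluates (4.6).

### 5.2 Scalar exchange

Let $\mathcal F_{12}=d\mathcal A_{12}$. By integration by parts,

$$F=\int\mathcal A_{12}\cdot(-\partial^2)\mathcal A_{34}=\int\Big[\tfrac12\mathcal F_{12}^{\mu\nu}\mathcal F_{34}^{\mu\nu}+(\partial\cdot\mathcal A_{12})(\partial\cdot\mathcal A_{34})\Big],\qquad \partial\cdot\mathcal A_{12}=G_{12}(G_1-G_2).$$

With $q_k=(x-y_k)^2$, eq. (5.4) gives

$$\tfrac12\mathcal F_{12}^{\mu\nu}\mathcal F_{34}^{\mu\nu}=\frac{G_1G_2G_3G_4}{r_{12}r_{34}}\big[(q_1+q_3-r_{13})(q_2+q_4-r_{24})-(q_1+q_4-r_{14})(q_2+q_3-r_{23})\big].$$

The part of the bracket that is quadratic in $q$ is $-(q_1-q_2)(q_3-q_4)$. It cancels the product of the divergences. The constant part gives a box and the linear part gives four triangles, as in [13]:

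$$F=\frac{G_{12}G_{34}}{16\pi^2}(1-v)\phi-G_{34}\big[\Lambda_{12}(y_3)-\Lambda_{12}(y_4)\big]-G_{12}\big[\Lambda_{34}(y_1)-\Lambda_{34}(y_2)\big]. \tag{5.5}$$

### 5.3 Spin terms

Eq. (5.4) performs one of the two integrations in $h_d$:

$$h_d(e,e')=\frac4{r_{12}}\int d^4x\,\frac{\langle12x\rangle_e\langle34x\rangle_{e'}}{q_3q_4}\,G_1G_2G_3G_4 .$$

We introduce Feynman parameters and shift $x=\sum_k\alpha_ky_k+x'$. Both factors in the numerator are affine in $x$. After the angular average, the numerator is

$$\sum_{k=3,4}\sum_{l=1,2}\alpha_k\alpha_l\langle12k\rangle_e\langle34l\rangle_{e'}+\tfrac14x'^2\,e\cdot e'\,y_{12+}y_{34+}.$$

Let $M=\sum_{k<l}\alpha_k\alpha_lr_{kl}$. Integration over $x'$ multiplies the first term by $6\pi^2\alpha_3\alpha_4M^{-4}$. It replaces $x'^2/4$ in the second by $\pi^2\alpha_3\alpha_4M^{-3}$.

The parametric integrand of $X$ is $\pi^2M^{-2}$. Therefore

$$h_d=\frac4{r_{12}}\Big[-\tfrac12e\cdot e'\,y_{12+}y_{34+}+\sum_{k,l}\langle12k\rangle_e\langle34l\rangle_{e'}\frac\partial{\partial r_{kl}}\Big]\frac{\partial X}{\partial r_{34}}=\mathcal Nh, \tag{5.6}$$

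where we used $\partial X/\partial r_{34}=\mathcal Nr_{12}\Psi$.

For $\tilde h_d$, the vector $p_3G_3$ is parallel to $y_3-x$. Hence (5.4) gives

$$p_1\wedge p_2\wedge p_3\,H=\frac{y_{12}\wedge y_{23}\wedge p_3\,X}{r_{12}}.$$

In $p_3X$, only the term $2y_{34}\,\partial X/\partial r_{34}$ survives the wedge product. Thus $\tilde h_d=\mathcal N\tilde h$.

## 6 Light-like limit and renormalization

The integrals diverge when two of their points lie on the ray of one operator. Call these points $y_2,y_3$. We displace them to $b=y_{23}=t_{23}\ell+b_\perp$, so that $b_+=0$ and $b^2=b_\perp^2$.

Each integral contains a chain of $m$ propagators from $y_2$ to $y_3$, with $m=2$ for $Y,X$ and $m=3$ for $H$. The remaining propagators end on other operators, so they are smooth near the ray. Representing the chain by heat kernels of total proper time $\tau$, we obtain

$$\int_0^\infty\frac{d\tau\,\tau^{m-1}}{(4\pi\tau)^{d/2}}\,e^{-b^2/4\tau}\,\bar f(\tau). \tag{6.1}$$

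Here $\bar f$ is a Gaussian average, of width $\sqrt\tau$, of the remaining propagators. It is centered on the points that divide the segment in proportion to the proper times, and it is integrated over those proportions.

The $\omega$'s do not act on $b^2$. The only other derivatives act on $H$, and at most two of them act on $b^2$. Consequently, for $\epsilon>0$ we may set $b^2=0$ under the integral after differentiating. This is the dimensionally regularized value.

At small $b^2\neq0$, (6.1) differs from this value by nonanalytic terms that come from $\tau\to0$. The leading one is

$$\frac{\Gamma(d/2-m)}{4^m\pi^{d/2}}\,(b^2)^{m-d/2}\,\bar f(0),$$

and the others do not survive the limit.

Set $y_\alpha=y_2-\alpha b$, $y'_\beta=y_3+\beta b$ and $\kappa=\Gamma(-\epsilon)/(16\pi^{2-\epsilon})$. The nonanalytic parts are

$$\begin{aligned}Y_{123}&:\quad \kappa(b^2)^\epsilon\int_0^1d\alpha\,G(y_1-y_\alpha),\\ X&:\quad \kappa(b^2)^\epsilon\int_0^1d\alpha\,G(y_1-y_\alpha)G(y_4-y_\alpha),\\ H&:\quad -\frac{\kappa\,(b^2)^{1+\epsilon}}{4(1+\epsilon)}\int_{\alpha+\beta\le1}d\alpha\,d\beta\,G(y_1-y_\alpha)G(y_4-y'_\beta).\end{aligned} \tag{6.2}$$

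These terms are regular as $r_{14}\to0$. If legs 1 and 4 also belong to one operator, the two subtractions therefore simply add.

For the derivatives of $H$ we need

$$\frac{\partial_\mu(b^2)^{1+\epsilon}}{1+\epsilon}=2b_\mu(b^2)^\epsilon,\qquad \frac{\partial_\mu\partial_\nu(b^2)^{1+\epsilon}}{1+\epsilon}=2(b^2)^\epsilon\Big[\delta_{\mu\nu}+2\epsilon\frac{b_\mu b_\nu}{b^2}\Big]. \tag{6.3}$$

The trace of the last bracket is $d+2\epsilon=4$. Hence the nonanalytic parts of $F$, $X$ and $w$ are $\kappa(b^2)^\epsilon$ times $\epsilon$-independent operations on $d$-dimensional free propagators. The one of $\tilde h_d$ vanishes by antisymmetry.

With the bare coupling $g_0^2=g^2(\mu^2e^{\gamma_E}/4\pi)^\epsilon$,

$$g_0^2\,\kappa\,(b^2)^\epsilon=-\frac{g^2}{16\pi^2}\Big[\frac1\epsilon+\log\frac{b^2}{\lambda^2}\Big]+O(\epsilon). \tag{6.4}$$

The regularized value is the value at small $b$ minus the nonanalytic part. The counterterm removes the pole in (6.4). What remains is the four-dimensional expression with $\log b^2$ replaced by $\log\lambda^2$.

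In $h_d$, the term $2\epsilon\,b_\mu b_\nu/b^2$ gives one further finite subtraction. The coefficient of $\partial/\partial r_{23}$ in (2.9) contains

$$\langle123\rangle_e\langle342\rangle_{e'}=-y_{12+}y_{34+}(e\cdot b)(e'\cdot b).$$

The singular part of $h$ is therefore proportional to

$$e\cdot e'\log b^2+2\,\frac{(e\cdot b)(e'\cdot b)}{b^2}.$$

This is the combination produced by (6.3) and (6.4). The subtraction thus removes exactly the term with $\partial/\partial r_{23}$. Since $\phi\to\phi_0$ as $v\to0$, the light-like rule follows.

## 7 Generating functional of the correlators

We expand (2.3) in the connected Green functions of section 4. The free 2-point function alone gives the determinant, and it joins the sources into chains $\mathcal K$.

At order $g^2$ there are four possibilities:

- one corrected 2-point function closed by a chain, with weight $\frac12$;
- one 4-point function closed by two chains, with weight $\frac18$;
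- two 3-point functions joined by three chains, with weight $\frac1{12}$;
- two 3-point functions joined by one chain, each also closed on itself.

Every chain carries $\delta^{ab}$, so the last case vanishes by color. For the same reason, the channel of the 4-point function that pairs the two ends of a chain vanishes. Each of its other two channels gives $f^{abc}f^{bac}=-N(N^2-1)$, so that $\frac18$ becomes $-\frac14$.

The third case has color factor $+N(N^2-1)$ and is finite. Restoring the factors $2\pi$, eqs. (4.6) and (5.4) give the $VV$ term of (2.4).

It remains to remove $\Lambda$. By (5.3),

$$w_{12}(k)=\frac{G_{12}}{16\pi^2}\chi_{12}(k)+\Lambda_{12}(y_k)-\Lambda_{12}(x_k). \tag{7.1}$$

In (4.7), the terms $\Lambda(y_k)$ cancel those of (5.5).

The base-point terms cancel in each closed loop of operators. To see this, fix the propagator $(12)$ and orient the loop. Up to a common factor, every propagator of the loop, $(12)$ included, contributes $\Lambda_{12}$ at its initial base point minus $\Lambda_{12}$ at its final base point. Each operator begins one propagator and ends another, so the sum is zero. What is left of (4.7) is $\mathcal NE$.

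Only $-\Lambda_{12}(y_1)+\Lambda_{12}(y_2)$ in (4.5) survives. Let $L=\log(r_{12}/\lambda^2)$. Since $\phi(1,v)\to2-\log v$, section 6 gives

$$Y_{112}=\frac{G_{12}}{16\pi^2}\Big(\frac1\epsilon+2+L\Big),\qquad \Lambda_{12}(y_2)=-\Lambda_{12}(y_1)=Y_{112}.$$

The coefficient of the self-energy is $\frac53+\frac\epsilon9+O(\epsilon^2)$. The finite total is therefore

$$\Big(\frac53+2\Big)(2+L)+\frac19=\frac{11}3L+\frac{67}9 .$$

This is the expression in (2.5), and the theorem is proved. $\square$

## 8 Anomalous dimensions and the 2-point correlator

### 8.1 Anomalous dimensions and change of scheme

Let legs 2, 3 belong to one operator, and set $Q(t_2,t_3)=\omega_1\omega_4(r_{12}r_{34})^{-1}$. The lowest order is $e_{12}e_{34}\,\omega_2\omega_3Q$.

With $t_\alpha=t_2-\alpha t_{23}$ and $t'_\beta=t_3+\beta t_{23}$, define

$$I_0Q=\int_0^1\frac{d\alpha}\alpha\big[2Q-Q(t_\alpha,t_3)-Q(t_2,t'_\alpha)\big],\quad I_1Q=\int_0^1d\alpha\,Q(t_\alpha,t_\alpha),\quad I_2Q=\int_{\alpha+\beta\le1}d\alpha\,d\beta\,Q(t_\alpha,t'_\beta).$$

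The coefficient of $a\log\mu^2$ associated with this operator, which is also the residue of its pole, is

$$\begin{aligned}&\omega_2\omega_3\big[e_{12}e_{34}\big(\tfrac{11}3-2I_0-I_1\big)-(e_{14}e_{23}-e_{13}e_{24})I_1\big]Q\\&+2\big[e_{12}e_{34}(\omega_1\omega_2+\omega_3\omega_4)+e_{13}e_{24}(\omega_1\omega_3+\omega_2\omega_4)+e_{14}e_{23}(\omega_1\omega_4+\omega_2\omega_3)\big]I_2Q .\end{aligned} \tag{8.1}$$

Here $\omega_1$ and $\omega_4$ act as minus the derivatives of $Q$ with respect to its first and second argument.

Modulo total derivatives, spin $s$ corresponds to $Q=(t_2-t_3)^s$. On $(t_2-t_3)^m$ with $m>0$, the operators $I_0,I_1,I_2$ have eigenvalues $2S_1(m)$, $0$ and $1/[(m+1)(m+2)]$, where $S_1(m)=\sum_{k=1}^m1/k$. Relative to $\omega_2\omega_3Q$, eq. (8.1) becomes

$$e_{12}e_{34}\Big[\frac{11}3-4S_1(s)\Big]+(e_{12}e_{34}-e_{13}e_{24})\frac4{s(s+1)}+e_{14}e_{23}\,\nu_s .$$

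We project on the traceless symmetric, trace and antisymmetric parts, and we define $\gamma$ by $\mu^2d\mathcal O/d\mu^2=-a\gamma\,\mathcal O$. This gives

$$\gamma_{\mathbb S}=4S_1(s)-\frac{11}3,\qquad \gamma_{\mathbb O}=\gamma_{\mathbb S}-2\nu_s,\qquad \gamma_{\tilde{\mathbb O}}=\gamma_{\mathbb S}-\frac8{s(s+1)}. \tag{8.2}$$

These are the known one-loop anomalous dimensions [3, 12].

The coefficient of $e_{14}e_{23}$ is half the difference of the one-loop kernels for $\mathbb O$ and $\mathbb S$. Both are diagonal in the Gegenbauer basis [12], so this coefficient is diagonal too.

A $(d-2)$-dimensional trace replaces $e_{23}$ by $2-2\epsilon$ in the pole term. Minimal subtraction then leaves the finite part $-2a\nu_s$, which proves (2.12).

### 8.2 The stress-tensor 2-point correlator

For two operators at separation $x$, choose units such that $x^2=\lambda^2=2x_+=1$. Then $r_{kl}=1+t_k-t_l$ for $k=2,3$ and $l=1,4$. Set

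$$U=r_{12}r_{34},\qquad \bar U=r_{13}r_{24},\qquad \delta=\bar U-U=t_{23}t_{41}.$$

The light-like rule gives

$$\phi_0=\sum_{m\ge0}\frac{\delta^m}{\bar U^m}\Big[\frac{\log\bar U}{m+1}+\frac2{(m+1)^2}\Big],\qquad h=e\cdot e'\,\hat h,\qquad \hat h=\frac{\partial_u\phi_0}{2\bar U^2},\qquad \tilde h=0 .$$

The $\chi$ terms add up to

$$\chi_{\rm tot}=\log r_{12}\log\frac{\bar U}{r_{12}^2}+\log r_{34}\log\frac{\bar U}{r_{34}^2}.$$

For $s=2$ we need $[f]=\omega_1\omega_2\omega_3\omega_4f|_{t=0}$. The elementary values are

$$[r_{12}^{-p}r_{34}^{-p'}]=p(p+1)p'(p'+1),\quad [\bar U^{-p}]=[U^{-p}],\quad [\delta U^{-p}]=-[\delta\bar U^{-p}]=2p,\quad [\delta^2]=4 .$$

Logarithms follow by differentiating in $p$ and $p'$. We find

$$\Big[\frac1U\Big]=4,\quad \Big[\frac{\log U}U\Big]=-12,\quad \Big[\frac{\phi_0}U\Big]=-\frac19,\quad \Big[\frac{\chi_{\rm tot}}U\Big]=8,\quad \Big[\frac{\phi_0}{\bar U}\Big]=-\frac{37}9 .$$

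The part of $\hat h$ that is quadratic in $t$ is $-\frac18(t_{31}^2+t_{24}^2)-\frac29\delta$. At $t=0$, therefore,

$$(\omega_1+\omega_4)(\omega_2+\omega_3)\hat h=\tfrac12,\qquad (\omega_1\omega_4+\omega_2\omega_3)\hat h=0 .$$

The transverse traces of $e_{12}e_{34}$, $e_{13}e_{24}$ and $e_{14}e_{23}$ are 2, 2 and 4. The relative correction is thus

$$\frac a4\Big(-44+\frac{536}9+\frac19-8+\frac{37}9-2\Big)=\frac{22}9\,a .$$

The stress tensor is $\mathbb O_2^{\overline{\rm MS}}$ up to a constant, and $\nu_2=\frac76$. Hence

$$\frac{\langle T_{++}T_{++}\rangle}{\langle T_{++}T_{++}\rangle_{g=0}}=1+\Big(\frac{22}9-\frac{14}3\Big)a=1-\frac{20}9\,a . \tag{8.3}$$

For $N=3$ this is $1-\frac53\frac{\alpha_s}\pi$, in agreement with [5, 6]. This comparison tests the finite constants in $\Sigma$, in $E$ and in the light-like rule.

## 9 A helicity-violating 3-point correlator

Consider $\Phi_L\Phi_L$ at $x_A$ and the transverse traces $\Phi_i\Phi_i$ at $x_B$ and $x_C$. We quote all contributions in units of $2^{11}a(N^2-1)\Delta^2/\mathcal R^2$.

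For legs 1, 2, 3 at $A,B,C$ and $t=0$, eq. (2.6) is

$$V=\frac{16}{\mathcal R}\sum_{\rm cyclic}e_{12}\langle ABC\rangle_{e_3}W_{AB},\qquad W_{AB}=(\zeta-\eta)(\xi-\zeta)-\zeta^2 .$$

The legs can be distributed between the two $V$'s in four ways. Summing over the polarizations gives

$$(W_{BC}+W_{AB})(W_{BC}+W_{CA})=4(\xi^2-\xi\zeta+\zeta^2)(\xi^2-\xi\eta+\eta^2). \tag{9.1}$$

There are eight free loops. In each of them, $E$ can replace the two propagators adjacent to any one operator.

If three legs have polarization $e_L$ and leg $k$ has $e_R$, eq. (2.7) and $\sum_l\omega_l=0$ give $E=-4\omega_k^2\,h(e_L,e_L)$. With legs 2, 3 on the same operator, (2.9) and (2.11) give

$$h(e_L,e_L)=\frac{4\Delta^2}{r_{14}}\int_{\alpha+\beta\le1}\frac{d\alpha\,d\beta}{[(y_1-y_\alpha)^2]^2\,[(y_4-y'_\beta)^2]^2}.$$

If that operator is at $A$, the opposite helicity is on leg 1 or 4. Otherwise it is on leg 2 or 3. The third propagator contributes $-8\xi^2/x_{BC}^2$, or a cyclic permutation of it. The three exchanges are

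$$\begin{aligned}A&:\quad -\xi^2\big[4\xi^2-4\xi(\eta+\zeta)+6\eta^2+6\zeta^2\big],\\ B&:\quad -4\eta^2(\xi^2-\xi\zeta+\zeta^2),\\ C&:\quad -4\zeta^2(\xi^2-\xi\eta+\eta^2).\end{aligned} \tag{9.2}$$

The sum of (9.1) and (9.2) is $\mathcal P$. The normalizations in (2.2) then give (2.13). The result is scheme independent, because the operators can only be rescaled and the lowest order vanishes.

In a conformal theory, covariance and conservation of the stress tensor force the polynomial in (2.13) to be a multiple of (appendix A)

$$\mathcal P_{\rm conf}=6\xi^2(\eta^2+\zeta^2)+18\xi^2\eta\zeta+22\xi\eta\zeta(\eta+\zeta)+15\eta^2\zeta^2 . \tag{9.3}$$

The polynomial $\mathcal P$ is not such a multiple. Therefore the conformal invariance through order $g^2$ recalled in [2] does not extend to this sector in any scheme. A different breaking at low order, for a pseudoscalar operator, was found in [16].

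The mismatch is governed by the beta function. Adding $n_\varphi$ real adjoint scalars replaces $\mathcal P$ by $\mathcal P+n_\varphi\mathcal P_\varphi$, where (appendix B)

$$\mathcal P_\varphi=-\xi^2\eta\zeta-\xi\eta\zeta(\eta+\zeta)-\tfrac12\eta^2\zeta^2 .$$

The first coefficient of the beta function is then $\beta_0=\frac{11}3-\frac{n_\varphi}6$, and

$$\mathcal P+n_\varphi\mathcal P_\varphi=-\mathcal P_{\rm conf}-6\beta_0\,\mathcal P_\varphi . \tag{9.4}$$

The conformal form is recovered exactly when $\beta_0=0$, as expected from the trace anomaly [12]. Since (9.3) is derived without Feynman diagrams, this is also an independent test of $V$ and of the terms of $h$ that depend on the transverse separations.

## A The conformal structure

We put $x_A=0$ and invert. Let $x$ be the separation of the images of $x_B$ and $x_C$, and let $r=x^2$. Let $\ell_1,\ell_2$ be the null polarizations of the two stress tensors. The polarization of $\mathbb S_2$ is the square of the null two-form $\Omega=\ell\wedge e_L$. Define

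$$u_i=\ell_i\cdot x,\qquad \Omega_i=\Omega(\ell_i,x),\qquad \Omega_{12}=\Omega(\ell_1,\ell_2).$$

For the components in (2.13), the inversion gives $\ell_1=\ell+2\zeta x_B$ and $\ell_2=\ell-2\eta x_C$. Hence

$$\Omega_{12}=-4\eta\zeta\Delta,\qquad \frac{\Omega_1u_2}r=-2\zeta(\xi+\eta)\Delta,\qquad \frac{\Omega_2u_1}r=2\eta(\xi+\zeta)\Delta . \tag{A.1}$$

Under the rotations that fix $x$, each stress tensor contains spins $0,1,2$, and $\mathbb S_2$ has spin 2. There are therefore six invariants. The six products of two quantities in (A.1) are linearly independent, so they form a basis.

Bose symmetry leaves

$$f=c_1\frac{\Omega_{12}^2}{r^2}+c_2\frac{\Omega_{12}(\Omega_1u_2-\Omega_2u_1)}{r^3}+c_3\frac{\Omega_1\Omega_2u_1u_2}{r^4}+c_4\frac{\Omega_1^2u_2^2+\Omega_2^2u_1^2}{r^4}.$$

Conservation is the vanishing of [17]

$$\begin{aligned}\big(2\,\partial_x\cdot\partial_{\ell_1}-\tfrac12\,\ell_1\cdot\partial_x\,\partial_{\ell_1}^2\big)f={}&(16c_1+4c_2+2c_4)\frac{\Omega_{12}\Omega_2}{r^3}+(12c_2+8c_4)\frac{\Omega_1\Omega_2u_2}{r^4}\\&+(2c_3+2c_4-6c_2)\frac{\Omega_2^2u_1}{r^4}.\end{aligned}$$

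Thus $(c_1,c_2,c_3,c_4)\propto(-\frac18,2,9,-3)$. With these values, (A.1) gives $r^2f=-2\Delta^2\mathcal P_{\rm conf}$. The inversion turns $r^{-2}$ into $\mathcal R^{-2}$, which proves (9.3).

## B Adjoint scalars

By dimensional reduction, a scalar leg obeys the rules of section 4 with two changes. Its polarization is orthogonal to all the points and to the gluon polarizations, and its factor $\omega_k$ is absent. Self-energies and quartic vertices conserve helicity, so they do not enter here.

Each scalar adds $\mathsf t\,\varphi\varphi$ to $T_{++}\propto\Phi_i\Phi_i$, with $\mathsf t=\omega\omega'-\frac16(\omega+\omega')^2$. After rescaling $2t\to t$, set

$$\Pi_0=\frac1{1+\xi(t_B-t_C)},\qquad \Pi=\frac{\Pi_0}{(1-\zeta t_B)(1+\eta t_C)}.$$

In the following products, $\omega$ and $\omega'$ act on the first and second factor respectively, and we set $t=0$ at the end. In the units of section 9, the $VV$ term and the exchange at $A$ are

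$$\tfrac12\,\mathsf t_B\mathsf t_C\;\Pi\otimes\Pi=\tfrac13\xi^4+\tfrac13\xi^2\eta\zeta,$$

$$-\tfrac12\,\mathsf t_B\mathsf t_C\;\frac{\Pi^2}{\Pi_0}\otimes\Pi_0=-\tfrac13\xi^4-\tfrac43\xi^2\eta\zeta-\tfrac13\xi\eta\zeta(\eta+\zeta)-\tfrac12\eta^2\zeta^2 .$$

When the scalar stress tensor carries legs 2 and 3, $E=4\,\mathsf t(\omega_2,\omega_3)\,h(e_L,e_L)$. At $B$ this gives

$$\eta^2\big[(\xi-\zeta)^2-\tfrac16(6\xi^2+6\zeta^2-8\xi\zeta)\big]=-\tfrac23\xi\eta^2\zeta .$$

The contribution at $C$ follows by $\eta\leftrightarrow\zeta$. The four terms add up to $\mathcal P_\varphi$.
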